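\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\RR{{\mathfrak R}}
\def\O{{\mathcal O}}
\def\AA{{\mathcal A}}
\def\NN{{\mathcal N}}
\def\TT{{\mathcal T}}
\def\YY{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\GG{{\mathbf G}}
\def\h{{\mathfrak H}}
\def\s{{\mathfrak s}}
\def\Perm{\mathrm{Perm}}
\def\Gal{\mathrm{Gal}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians]
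{Mumford--Tate groups and real multiplication of hyperelliptic
jacobians attached to finite projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of results}

Throughout, $K$ is a field of characteristic zero, with algebraic
closure $K_a$ and absolute Galois group $\Gal(K)$. For an abelian
variety $X$ over $K$, the ring of its $K_a$-endomorphisms is denoted by
$\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$. The symbols $X_2$,
$T_\ell(X)$ and $V_\ell(X)=T_\ell(X)\otimes\Q$ stand for the $2$-torsion
and the Tate modules. A polarization makes $V_\ell(X)$ a symplectic
space, on which $\Gal(K)$ acts through the group $\GSp(V_\ell(X))$ of
similitudes.

Let $q\ge5$ be a power of an odd prime $p$, and let $g=(q-1)/2$. Let us
say that $f(x)\in K[x]$ is {\sl of type $q$} if it is irreducible of
degree $q+1$ and its Galois group $\Gal(f)$ is isomorphic to
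$\PSL_2(\F_q)$. The set $\RR_f$ of its roots can then be identified with
$\P^1(\F_q)$, with the usual action \cite[Example 3.1]{EZ}. We are
concerned with the $g$-dimensional jacobian $J(C_f)$ of the curve
$C_f:y^2=f(x)$.

For $q\equiv\pm3\bmod 8$, Elkin and Zarhin \cite[Theorem 1.1]{EZ} proved
that $\End^0(J(C_f))$ is $\Q$ or a quadratic field, unless
$q\equiv3\bmod8$ and $J(C_f)$ is isogenous to a power of an elliptic
curve with complex multiplication by $\Q(\sqrt{-q})$. They excluded the
last possibility for $K=\Q$ \cite[Sect. 4]{EZ}. They also noted that
$\Q$ occurs for every $q$, and that quadratic fields occur for $q=5$
(see \cite{Hashimoto}). Goodman \cite{Goodman} later obtained
restrictions on endomorphisms from a single element of large prime
order in the Galois group. The $\ell$-adic Lie algebras and
Mumford--Tate groups of hyperelliptic jacobians were computed by Zarhin
\cite{Zarhin} for symmetric and alternating Galois groups, for
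$\mathrm M_{11}$ and $\mathrm M_{12}$, and for most $\PSL_m(\F_q)$ with
$m\ge3$ and $q$ odd. There the $2$-torsion is an absolutely simple
Galois module, which it is not for polynomials of type $q$.

Our first theorem determines the Mumford--Tate group and, up to finite
index, the $\ell$-adic Galois images. Its part (i) removes the
exceptional case of \cite{EZ}.

\begin{thm}\label{main}
Let $q\ge5$ be an odd prime power and let $f(x)\in K[x]$ be of type $q$.
Put $X=J(C_f)$ and $E=\End^0(X)$.
\begin{itemize}
\item[(i)] All endomorphisms of $X$ are defined over $K$. Suppose that
$E\ne\Q$. If $q\equiv3\bmod4$ then $E$ is an imaginary quadratic field
that embeds in $K$. If $q\equiv1\bmod4$ then $E$ is a real quadratic
field or $\Q\times\Q$. If $q\equiv\pm3\bmod8$ then $E$ is a field in
which $2$ is inert.
\item[(ii)] If $K$ is finitely generated over $\Q$ then, for every prime
$\ell$, the image of $\Gal(K)$ is an open subgroup of the centralizer of
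$E$ in $\GSp(V_\ell(X))$.
\item[(iii)] If $K\subset\C$ then the Mumford--Tate group of $X$ is the
centralizer of $E$ in $\GSp(\mathrm H_1(X(\C),\Q))$.
\item[(iv)] In the situations of {\rm(ii)} and {\rm(iii)} respectively,
the Tate classes and the Hodge classes on every power of $X$ are
polynomials in divisor classes. Thus the Tate, Hodge and Mumford--Tate
conjectures hold for all powers of $X$.
\end{itemize}
\end{thm}

\begin{cor}\label{overQ}
If $q\equiv3\bmod4$ and $K$ has no imaginary quadratic subfield (e.g.,
$K=\Q$) then $\End(J(C_f))=\Z$ for every $f(x)\in K[x]$ of type $q$.
\end{cor}

One would like to conclude that $E=\Q$ whenever $q>5$. This is false.
For $q=13$, every algebra permitted by Theorem \ref{main} does occur.

\begin{thm}\label{exist}
Let $q=5$ or $13$, and let $E$ be any real quadratic field in which $2$
is inert. Then there are a number field $K$ and a polynomial
$f(x)\in K[x]$ of type $q$ with $\End^0(J(C_f))\cong E$. There are also
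examples over function fields in which $C_f$ cannot be defined over
$\bar\Q$.
\end{thm}

The case $q=5$ is the classical theory of Humbert surfaces; the new
case is $q=13$. Within the range $q\equiv\pm3\bmod8$ of \cite{EZ}, the
last assertion of Theorem \ref{exist} holds for these two values only:

\begin{thm}\label{finite}
Fix an odd prime power $q$ with $q=11$ or $q\ge17$. As $K$ ranges over
all fields of characteristic zero, and $f$ over the polynomials of type
$q$ such that $C_f$ cannot be defined over $\bar\Q$, only finitely many
quadratic fields occur as $\End^0(J(C_f))$.
\end{thm}

\begin{rem}
Mestre \cite{Mestre} found genus $6$ hyperelliptic jacobians with
multiplication by $\Q(\cos(2\pi/13))\supset\Q(\sqrt{13})$, but their
polynomials are not of type $13$. Density theorems for Hodge loci, such
as \cite{KU}, produce jacobians with extra endomorphisms from a count of
dimensions, but do not prescribe the Galois group. Controlling that
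group is the main difficulty in Theorem \ref{exist}. We do not decide
whether any quadratic field occurs for $q=11$ or $q\ge17$.
\end{rem}

Section \ref{images} deals with $2$-adic Galois images, and Theorem
\ref{main} is deduced in Section \ref{hyper}. The plan of treating
$\ell=2$ first, by lower bounds for projective representations, is
Zarhin's \cite{Zarhin}. Theorem \ref{exist} occupies Sections \ref{rm}
and \ref{lift}. Theorem \ref{finite} is proved in Section \ref{trans},
and Section \ref{examples} gives examples over $\Q$.

\section{Galois images of abelian varieties}\label{images}

In this section $K$ is a number field and $X$ is a polarized abelian
variety over $K$ of dimension $g=(q-1)/2$. We make the following
assumption.

\begin{itemize}
\item[$(*)$] The image of $\Gal(K)$ in $\Aut(X_2)$ is
$G\cong\PSL_2(\F_q)$, and each nontrivial character of a Sylow
$p$-subgroup of $G$ occurs exactly once in $X_2\otimes\bar\F_2$.
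\end{itemize}

Let $\Gamma$ be the image of $\Gal(K)$ in $\Aut(T_2(X))$. Put
$V=V_2(X)\otimes\bar\Q_2$ and $E=\End^0(X)$, and let
$\GG\subset\GSp(V)$ be the identity component of the Zariski closure of
$\Gamma$. We use three known facts. The group $\GG$ is reductive, with
commutant $E\otimes\bar\Q_2$ \cite{Faltings}. It contains the scalars
\cite{Bogomolov}. Its simple factors are of classical type, and their
nonzero highest weights in $V$ are minuscule \cite[Cor. 5.11]{Pink}.

The kernel of $\Gamma\to G$ is a pro-$2$-group. Hence a Sylow
$p$-subgroup $P$ of $\Gamma$ is isomorphic to $\F_q$. By the Frattini
argument, its normalizer $\NN$ in $\Gamma$ acts on it through the group
of all nonzero squares, which has order $g$. By $(*)$, $V$ is a sum of
$2g$ lines affording the distinct nontrivial characters of $P$. The two
$\NN$-orbits of characters give a splitting
$$V=V^+\oplus V^-,\qquad \dim V^\pm=g,$$
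and $V^\pm$ are the only proper nonzero $\NN$-stable subspaces. Since $P$
has odd order, it preserves the Weil pairing, which therefore matches
each character with its inverse. So $V^+$ and $V^-$ are nondegenerate
and mutually orthogonal if $q\equiv1\bmod4$. They are isotropic and
mutually dual if $q\equiv3\bmod4$.

An open normal subgroup of $\Gamma$ contains $P$ if and only if it maps
onto $G$. Everything above applies equally to such a subgroup.

\begin{lem}\label{bounds}
\begin{itemize}
\item[(i)] If $\Gamma$ acts on a set of at most $g$ elements then $P$
acts trivially.
\item[(ii)] If a homomorphism $\Gamma\to\PGL_m(\bar\Q_2)$ is nontrivial
on $P$ then $m\ge g$ or $(q,m)=(9,3)$.
\item[(iii)] Suppose that a $\Gamma$-stable subspace of $V$ is written
as $W\otimes M$ with $\dim W,\dim M>1$, and that each element of
$\Gamma$ acts on it as a tensor product of two operators. Then
$g=\dim W=\dim M=2$.
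\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise the permutation module would contain the trivial character
of $P$ together with an $\NN$-orbit of $g$ nontrivial ones.

(ii) Let $\tilde P$ be the extension of $P$ by the scalars obtained from
$\GL_m$. Commutators define an $\NN$-invariant alternating pairing
$P\times P\to\mu_p$. Choose $n\in\NN$ acting on $P$ by a generator $t$
of the group of squares.

Suppose that the pairing is trivial. Then $\tilde P$ is commutative and
acts diagonalizably. Its characters extending the identity on scalars
form a torsor under the dual group of $P$. The element $n$ acts on this
torsor by an affine map with one fixed point, all other orbits having
length $g$. At least two characters occur in $\bar\Q_2^m$, so $m\ge g$.

Suppose that the pairing is nontrivial. Taking determinants, we get
$p\mid m$. Write $q=p^e$. The eigenvalues of $n$ on $P\otimes\bar\F_p$
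are the $t^{p^i}$ with $i\in\Z/e\Z$, and two of them, with distinct
indices, have product $1$. So $g$ divides $1+p^k$ for some
$1\le k\le e/2$. This forces $q=9$, and then $m=3$ or $m\ge6>g$.

(iii) The eigenspaces of $P$ are lines, so $P$ acts by scalars on
neither factor. Both dimensions divide $q-1$, and by (ii) both are at
least $g$. Their product is at most $2g$.
\end{proof}

\begin{thm}\label{twoadic}
Assume $(*)$, and suppose that $X$ is not $K_a$-isogenous to a power of
an elliptic curve with complex multiplication. Then $\Gamma$ commutes
with $E$, and $\GG$ is the centralizer of $E$ in $\GSp(V)$. If $E\ne\Q$
then $E\otimes\bar\Q_2$ is spanned by the projectors onto $V^\pm$. In
this case $E$ is an imaginary quadratic field for $q\equiv3\bmod4$, and
a real quadratic field or $\Q\times\Q$ for $q\equiv1\bmod4$.
\end{thm}

\begin{proof}
{\sl Step 1. Isotypic components.} The group $\Gamma$ permutes the
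$\GG$-isotypic components of $V$. Suppose that $P$ acts nontrivially on
some orbit. By Lemma \ref{bounds}(i), this orbit has more than $g$
members. They are therefore lines, and their sum is $V$. The Weil
pairing arranges these lines in $g$ pairs. The group $P$ fixes each pair
by Lemma \ref{bounds}(i), and then each line because its order is odd.
This is a contradiction.

So the kernel $\Gamma'$ of the action on components contains $P$. The
components are stable under $\NN\cap\Gamma'$. Hence either $V$ is
isotypic or the components are $V^+$ and $V^-$. Since
$\Gamma=\Gamma'\NN$, they are $\Gamma$-stable.

{\sl Step 2. Multiplicities.} Write a component as $W\otimes M$, where
$W$ is a simple $\GG$-module and $\End(M)$ is the corresponding factor
of $E\otimes\bar\Q_2$. The group $\Gamma$ normalizes $\End(W)$ and
$\End(M)$, so it acts by tensor products. If both dimensions exceed $1$
then, by Lemma \ref{bounds}(iii), $q=5$ and $E$ is a quaternion
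$\Q$-algebra on which $P$ acts nontrivially. This is impossible, since
the $3$-dimensional $\Q$-space of pure quaternions has no automorphism
of order $5$.

Suppose that $\dim W=1$. An abelian variety $A$ in characteristic zero
satisfies $\dim\End^0(A)\le2(\dim A)^2$, with equality only if $A$ is
isogenous to a power of an elliptic curve with complex multiplication.
So $\dim M\ne2g$, and the components are $V^\pm$. If both have
multiplicity $g$ then $\dim E=2g^2$, which we have excluded. Otherwise
$E=E'\times\Q$ with $\dim E'=g^2$, and $E'$ is the endomorphism algebra
of an abelian subvariety of dimension $g/2$. This violates the
inequality.

Thus every component is simple. Either $E=\Q$ or $E\otimes\bar\Q_2$ is
spanned by the two projectors, and in both cases $\Gamma$ commutes with
$E$. The Rosati involution fixes the projectors if $q\equiv1\bmod4$ and
interchanges them if $q\equiv3\bmod4$. Its positivity gives the stated
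description of $E$.

{\sl Step 3. Simple factors.} Let $W$ be a component, and let $\s$ be the
image in $\End(W)$ of the derived Lie algebra of $\GG$. It has at most
$\log_2(2g)\le g$ simple factors, so $P$ fixes each of them. Their outer
automorphism groups are solvable. After passing to an open normal
subgroup that maps onto $G$, we may therefore assume that $\Gamma$ acts
on $\s$ by inner automorphisms. By Schur's lemma it then acts by tensor
products on the factorization of $W$ according to the simple factors. By
Lemma \ref{bounds}(iii), either $\s$ is simple or $V$ is the tensor
product of the standard modules of $\mathfrak{sl}_2\times\mathfrak{sl}_2$.
The latter module is not symplectic, so $\s$ is simple.

Let $m$ be the least dimension of a nontrivial $\s$-module. The group of
inner automorphisms of $\s$ embeds in $\PGL_m$. The group $P$ acts
nontrivially on $\s$, since it is not scalar on $W$. If $m=3$ then
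$\s=\mathfrak{sl}_3$, whose minuscule modules have dimension $3$; this
cannot happen for $q=9$. So Lemma \ref{bounds}(ii) gives $m\ge g$.

{\sl Step 4. The group $\GG$.} If $E=\Q$ then $V$ is a symplectic
minuscule module of dimension at most $2m$. Apart from the standard
modules of symplectic algebras, the symplectic minuscule modules of
classical algebras are among the $\Lambda^k$ of $\mathfrak{sl}_{2k}$
with $k\ge3$ and the (half-)spin modules of $\mathfrak{so}_n$ with
$n\ge11$. These have dimensions $\binom{2k}{k}>4k$ and
$2^{[(n-1)/2]}>2n$. Hence $\s=\mathfrak{sp}(V)$ and $\GG=\GSp(V)$.

Now let $E\ne\Q$ and $W=V^\pm$. Then $\dim W=m$, so $\s$ is
$\mathfrak{sl}(W)$ or the full Lie algebra of a symmetric or alternating
form on $W$.

If $q\equiv1\bmod4$ then $\s=\mathfrak{sp}(W)$. The $\GG$-modules $V^+$
and $V^-$ are not isomorphic, and symplectic algebras have no outer
automorphisms. By Goursat's lemma, $\GG$ contains
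$\Sp(V^+)\times\Sp(V^-)$. Together with the scalars, this group
generates the centralizer of $E$.

Let $q\equiv3\bmod4$. A nonzero $\s$-invariant bilinear form on $V^+$
would be unique up to a scalar. So $P$ would act on it by an
$\NN$-invariant character, that is, trivially. But no two characters of
$P$ in $V^+$ are mutually inverse. Hence $\s=\mathfrak{sl}(V^+)$. The
centralizer of $E$ is $\GL(V^+)\times\mathbb G_m$. If $\GG$ were smaller,
it would be generated by $\SL(V^+)$ and the scalars, and the characters
$\det V^+$ and $\det V^-$ would agree on an open subgroup of $\Gamma$.
Their Hodge--Tate weights are the multiplicities $r,s$ of the two
embeddings of $E$ in the Lie algebra of $X$ \cite{Tate}. Since $r+s=g$
is odd, $r\ne s$, a contradiction.
\end{proof}

\section{Hyperelliptic jacobians}\label{hyper}

For a set $\RR$ of even cardinality at least $6$, let $Q_\RR$ be the
$\F_2$-space of its even subsets modulo complementation, with the
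symplectic form $\#(S\cap S')\bmod2$. The group $\Perm(\RR)$ acts on it
faithfully. There is a natural identification $J(C_f)_2=Q_{\RR_f}$
\cite[Ch. IIIa]{Mumford}. If $f$ is of type $q$ then, as a module over
the group of translations, $Q_{\RR_f}$ is the space of even subsets of
$\F_q$. So $(*)$ holds.

\begin{lem}\label{noCM}
If $f$ is of type $q$ over a number field $K$ then $X=J(C_f)$ is not
$K_a$-isogenous to a power of an elliptic curve with complex
multiplication.
\end{lem}

\begin{proof}
Suppose that $X$ is isogenous to $Y^g$, where $Y$ has multiplication by
the maximal order of an imaginary quadratic field $F$. We may take $Y$
to be defined over the Hilbert class field of $F$. Adjoin to $K$ this
class field and then all torsion points of $Y$. The resulting field $K'$
contains all roots of unity. It is reached by a finite tower of abelian
extensions, so the Galois group of $f$ over $K'$ is still
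$\PSL_2(\F_q)$.

Any $\sigma\in\Gal(K')$ acts $F$-linearly on $M=\Hom(Y,X)\otimes\Q$.
Since $\End_F(M)=\End^0(X)$, there is $u\in\End^0(X)$ with
$\sigma(\phi)=u\phi$ for all $\phi\in M$. As $\sigma$ is trivial on
$V_\ell(Y)$, it acts on $V_\ell(X)$ as $u$, for every $\ell$. So $u$
preserves all the $T_\ell(X)$ and their Weil pairings. It is therefore
an automorphism of the principally polarized variety $X$.

By Torelli's theorem, $u$ comes from an automorphism of the
hyperelliptic curve $C_f$. Comparing the actions on $X_2$, we see that
every element of $\Gal(f)$ permutes $\RR_f$ as some element of
$\PGL_2(K_a)$ does. In characteristic zero, a finite subgroup of
$\PGL_2$ with a fixed point on $\P^1$ is cyclic. However, the stabilizer
of a root in $\Gal(f)$ is not commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i) and (iii) we may replace $K$ by the subfield of
$\Gal(f)$-invariants in $\Q(\RR_f)$. So let $K$ be finitely generated
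and embedded in $\C$. By Serre's specialization theorem
\cite[Sect. 1]{Noot}, $f$ specializes to a separable polynomial $f_0$
over a number field such that $X_0=J(C_{f_0})$ has the same $2$-adic
Galois image as $X$. Then $f_0$ is of type $q$, and $\End^0(X_0)=E$ by
\cite{Faltings}. By Lemma \ref{noCM}, Theorem \ref{twoadic} applies to
$X_0$. It gives the possible algebras $E$, and shows that all
endomorphisms of $X$ are defined over $K$.

If $q\equiv3\bmod4$ and $E\ne\Q$ then the Lie algebra of $X$ is an
$E\otimes K$-module of odd dimension over $K$. So $E\otimes K$ is not a
field, and $E$ embeds in $K$. If $q\equiv\pm3\bmod8$ then
$\End(X)/2\End(X)$ embeds in $\End_{\Gal(f)}(Q_{\RR_f})$, which is $\F_4$
\cite{Mortimer}, \cite[Example 3.1]{EZ}. When $E\ne\Q$ the two rings
coincide, so $E\otimes\Q_2$ is the unramified quadratic extension of
$\Q_2$. This proves (i).

Let $\mathbf L$ be the centralizer of $E$ in
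$\GSp(\mathrm H_1(X(\C),\Q))$. The Mumford--Tate group lies in
$\mathbf L$, and over $\bar\Q_2$ it contains $\GG$ \cite{Deligne}. So
Theorem \ref{twoadic} gives (iii), for both $X$ and $X_0$. In particular
the Mumford--Tate conjecture holds for $X_0$ at $\ell=2$. It then holds
at every $\ell$ \cite[Theorem 4.3]{LP}. The $\ell$-adic image for $X_0$
is open in the group of $\Q_\ell$-points of its Zariski closure
\cite{Bogomolov}. It is contained in the image for $X$, which lies in
$\mathbf L(\Q_\ell)$. This proves (ii).

Over an algebraically closed field, $\mathbf L\cap\Sp$ is $\Sp_{2g}$ or
$\Sp_g\times\Sp_g$ acting on standard modules, or $\GL_g$ acting on the
standard module and its dual. By classical invariant theory, its
invariants in the cohomology of any power of $X$ are generated by those
of degree $2$ (see \cite{Milne}). The latter are spanned by divisor
classes. This proves (iv).
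\end{proof}

\section{Real multiplication}\label{rm}

Let $q=5$ or $13$, $\RR=\P^1(\F_q)$ and
$G=\PSL_2(\F_q)\subset\Perm(\RR)$. Write $E=\Q(\sqrt d)$ with $d>0$
square-free and $d\equiv5\bmod8$. Put $\theta=(1+\sqrt d)/2$ and
$\O=\Z[\theta]$. Then $\O/2\O=\F_4$, and we write $w$ for the image of
$\theta$. For elements of $E$ and $\F_4$, a bar denotes conjugation.

Let $H$ be a unimodular symplectic lattice with an isometry
$H/2H\cong Q_\RR$. Let $\h$ be the Siegel space of polarized complex
structures on $H\otimes\R$. Its quotient by the kernel of
$\Sp(H)\to\Sp(Q_\RR)$ is the moduli space $\AA_g(2)$. Let $M_\RR$ be the
variety of injective maps $\RR\to\P^1$ modulo $\PGL_2$. Taking jacobians
of double covers defines a $\Perm(\RR)$-equivariant morphism
$M_\RR\to\AA_g(2)$, which is injective by Torelli's theorem. The closure
of its image consists of jacobians of stable hyperelliptic curves of
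compact type. So the image is the open subset of this closure where the
polarization is indecomposable.

Let $\YY\subset\h$ be the preimage of the closure. It is a closed
analytic set of pure dimension $2g-1$. It is stable under every element
of $\Sp(H)$ whose reduction lies in $\Perm(\RR)$. For a self-adjoint
$\alpha\in\End(H\otimes\Q)$ with $\Q[\alpha]\cong E$, let
$\h_\alpha\subset\h$ be the set of complex structures commuting with
$\alpha$. Its image in $\AA_g(2)$ is a closed algebraic subvariety.

\begin{lem}\label{crit}
Suppose that an irreducible analytic set
$\ZZ_0\subset\YY\cap\h_\alpha$ of positive dimension is stable under a
subgroup $\Phi\subset\Sp(H)$ whose reduction modulo $2$ is $G$. Then the
conclusions of Theorem \ref{exist} hold for $q$ and $E$.
\end{lem}

\begin{proof}
At a very general point of $\ZZ_0$, the endomorphisms are those elements
of $\End(H)$ that are endomorphisms at all points of $\ZZ_0$. This ring
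is normalized by $\Phi$. So $\Phi$ permutes the summands of $H$ given by
the indecomposable principally polarized factors at that point, and $G$
permutes their images in $Q_\RR$. There are at most $g$ of these, so an
element of order $q$ fixes each. Such an element acts irreducibly on
$Q_\RR$, because $2$ is a primitive root modulo $q$. Hence there is only
one factor.

The Zariski closure of the image of $\ZZ_0$ in $\AA_g(2)$ is irreducible
and $G$-stable, and we have just seen that it meets the image of
$M_\RR$. By injectivity, exactly one irreducible component of its
preimage in $M_\RR$ dominates it. Let $B$ be the preimage of this
component in the variety of tuples $(a_r)_{r\in\RR}$ of distinct complex
numbers. Then $B$ is irreducible and $G$ acts on it freely. The
polynomial $f=\prod_r(x-a_r)$ is of type $q$ over $\C(B)^G$. The curve
$C_f$ has nonconstant moduli, and $\End^0(J(C_f))\supset E$. Equality
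holds by Theorem \ref{main}.

Descend $f$, with its Galois group, to a finitely generated field.
Hilbert's irreducibility theorem gives a specialization of type $q$ over
a number field. Its endomorphism algebra contains $E$, and equals $E$ by
Theorem \ref{main}.
\end{proof}

For $q=5$ we have $\YY=\h$. Take $H=\O\oplus d^{-1/2}\O$ with the trace
of the determinant as its form, $\alpha=\theta$ and $\ZZ_0=\h_\alpha$.
The Hilbert modular group reduces to
$\SL_2(\F_4)\subset\Sp_4(\F_2)=\mathbf S_6$. This subgroup is transitive
on nonzero vectors, that is, on pairs of letters. So it is $G$ for a
suitable labelling, and Lemma \ref{crit} applies.

From now on $q=13$. We shall find a curve $\Delta$ of decomposable
abelian varieties lying on a single component of $\YY\cap\h_\alpha$.
Three cusps of $\Delta$ will provide three elements stabilizing that
component, whose reductions generate $G$.

\subsection*{The lattice}
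Let $L=\O^3$, with the positive definite form
$b(u,u')=\Tr_{E/\Q}\sum u_iu_i'$. Its dual lattice is
$L^\#=d^{-1/2}L$. We call the three coordinate summands {\sl blocks}.
The form is unimodular on $U=L\otimes\Z_{(2)}=L^\#\otimes\Z_{(2)}$. The
space $\bar U=U/2U=\F_4^3$ has the orthonormal $\F_2$-basis
$$\varepsilon_1,\dots,\varepsilon_6=(w^2,0,0),\ (w,0,0),\ (0,w^2,0),\
(0,w,0),\ (0,0,w^2),\ (0,0,w).$$
Let $S$ be the module of self-adjoint operators on $U$, and
$\bar S=S/2S$. We identify $S$ with the module of symmetric tensors, so
that $v\otimes v$ is the operator $u\mapsto b(u,v)v$. We write
$\sigma(u,u')$ for $b(\sigma u,u')$.

Let $e_1,e_2$ be the standard basis of $\Q^2$, and $e_3=e_1+e_2$. Put
$$H=Le_1\oplus L^\#e_2\subset L\otimes\Q^2,$$
with the symplectic form $b\otimes\det$. The blocks give an orthogonal
splitting $H=H_1\oplus H_2\oplus H_3$. The lattices
$\Lambda_1=Le_1$, $\Lambda_2=L^\#e_2$ and $\Lambda_3=Le_3$ are primitive
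and Lagrangian. We define the isometry $H/2H\cong Q_\RR$ by the
following table, whose twelve sets form a symplectic basis of $Q_\RR$.
$$\begin{array}{c|l|l}
i&\varepsilon_ie_1&\varepsilon_ie_2\\ \hline
1&\{5,8\}&\{6,8\}\\
2&\{4,9\}&\{5,6,8,9\}\\
3&\{4,5,6,7,8,9\}&\{4,5,6,8,9,10\}\\
4&\{0,\infty\}&\{0,1,2,3,11,12\}\\
5&\{1,2,11,12\}&\{2,3,11,12\}\\
6&\{2,11\}&\{2,12\}
\end{array}$$

For $j=1,2,3$, let $(x,y,z)$ be $(1,w^2,w)$, $(w,w^2,1)$, $(w,1,w^2)$
respectively. Define seven vectors of $\bar U$, depending on $j$, by
\begin{gather*}
v_1=(y,0,0),\quad v_2=(z,0,0),\quad v_3=(x,y,0),\quad v_4=(0,z,0),\\
v_5=(0,x,y),\quad v_6=(0,0,z),\quad v_7=(0,0,x).
\end{gather*}
They span $\bar U$ and their sum is zero. By the table, the elements
$v_ie_j$ are the following pairs.
$$\begin{array}{c|ccccccc}
j&v_1e_j&v_2e_j&v_3e_j&v_4e_j&v_5e_j&v_6e_j&v_7e_j\\ \hline
1&\{5,8\}&\{4,9\}&\{6,7\}&\{0,\infty\}&\{3,10\}&\{2,11\}&\{1,12\}\\
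2&\{6,8\}&\{5,9\}&\{4,10\}&\{7,\infty\}&\{0,1\}&\{3,11\}&\{2,12\}\\
3&\{4,8\}&\{5,6\}&\{0,9\}&\{7,10\}&\{2,\infty\}&\{1,3\}&\{11,12\}
\end{array}$$
In row $j$, the middle pair is the set of fixed points, and the other
six pairs are the transpositions, of the involution $s_j\in G$ given by
$$s_1(t)=-t,\qquad s_2(t)=1-t,\qquad s_3(t)=2-\frac1{t-2}.$$
These involutions generate $G$, since $s_2s_1$ is the translation
$t\mapsto t+1$ and $s_3$ moves $\infty$. Put
$$T_j=\sum_{i\ne4}v_i\otimes v_i\in\bar S.$$

\begin{lem}\label{product}
Every point of $\h$ that respects the splitting $H_1\oplus H_2\oplus H_3$
lies in $\YY$.
\end{lem}

\begin{proof}
Put $\RR_1=\{4,5,6,8,9\}$, $\RR_2=\{0,7,10,\infty\}$ and
$\RR_3=\{1,2,3,11,12\}$. By the first table, $H_1/2H_1$ and $H_3/2H_3$
consist of the even subsets of $\RR_1$ and $\RR_3$, and $H_2/2H_2$ is
their orthogonal complement. Thus $H_i/2H_i=Q_{\RR_i'}$, where $\RR_i'$
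is the six-element set obtained from $\RR$ as follows: for $i=1,3$
collapse the complement of $\RR_i$ to a point, and for $i=2$ collapse
each of $\RR_1$, $\RR_3$ to a point.

Since $\YY$ is closed, it suffices to treat a product of three jacobians
of smooth curves of genus $2$. As $\Sp_4(\F_2)=\mathbf S_6$, the level
structure of the $i$th curve comes from a labelling of its Weierstrass
points by $\RR_i'$. Glue the three curves into a chain at the points
with collapsed labels. The result is an admissible double cover of a
chain of three lines marked by $\RR_1,\RR_2,\RR_3$. Smoothing it gives
hyperelliptic curves labelled by $\RR$ whose jacobians tend to the
product. The level structures agree, because an even subset is
represented in homology by a lift of a loop enclosing it.
\end{proof}

\subsection*{The three cusps}
Fix $j$. Choose a symplectic basis of $H$ that is a union of symplectic
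bases of the $H_i$, and half of which spans $\Lambda_j$. Period matrices
identify $\h$ with the set of symmetric tensors
$\tau\in\Lambda_j\otimes\Lambda_j\otimes\C$ with positive imaginary
part, the period lattice being $\Lambda_j+\tau\Lambda_j^*$. Dropping
$e_j$, we regard $\tau$ as an element of $S\otimes\C$, and the dual
lattice $\Lambda_j^*$ as $L^\#$, $L$, $L^\#$ for $j=1,2,3$.

For a symmetric $N\in\Lambda_j\otimes\Lambda_j$, the translation
$\tau\mapsto\tau+N$ is induced by an element of $\Sp(H)$. If
$N\equiv T_j\bmod2$, this element reduces to the product of the
transvections in the six disjoint pairs $v_ie_j$, $i\ne4$. That product
is $s_j$.

Let $\Delta\subset\h$ be the set of complex structures on
$L\otimes\R^2$ that come from the factor $\R^2$. It is a copy of the
upper half-plane, it does not depend on $j$, and $\Delta\subset\YY$ by
Lemma \ref{product}. In our coordinates
$$\Delta=\{\tau_j+u\cdot1\mid \mathrm{Im}(u)>0\},$$
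where $\tau_j$ is a real block diagonal operator depending on the chosen
basis. If $\alpha\in S$ acts on $H\otimes\Q$ through the first factor,
then $\tau_j+\sigma\in\h$ lies in $\h_\alpha$ if and only if
$[\sigma,\alpha]=0$. In particular, $\Delta\subset\h_\alpha$.

The element $(s+t\sqrt d)/2$ of $\O$ has squared length $(s^2+dt^2)/2$.
So the shortest vectors in the three nonzero classes of $\O/2\O$ are
exactly $\pm1$, $\pm\theta$ and $\pm\bar\theta$. The same holds, after
scaling, in each block of $\Lambda_j^*$.

For $1\le i\le6$, consider the class in $\Lambda_j^*/2\Lambda_j^*$ that
takes the value $1$ on $v_i,v_{i+1}$ and $0$ on the other five vectors.
It lies in the first block for $i=1,2$, in the second for $i=3,4$, and
in the third for $i=5,6$. Let $\pm\xi_i$ be its shortest vectors. The
$\xi_i$ form a basis of $U$, so
$$\TT_j=\{\sigma\in S\mid\sigma(\xi_i,\xi_k)=0\text{ for }k\ge i+2\}$$
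is a direct summand of $S$ of rank $11$. If $k\ge i+2$ then $\xi_i$ and
$\xi_k$ lie in different blocks. Hence $\TT_j$ contains all block
diagonal elements of $S$. Its reduction $\bar\TT_j$ contains every
$v_i\otimes v_i$, and in particular $T_j$. By dimension, $\bar\TT_j$ is
spanned by the block diagonal elements of $\bar S$, $v_3\otimes v_3$ and
$v_5\otimes v_5$.

The proof of the next statement is postponed to Section \ref{lift}.

\begin{prop}\label{alpha}
There is $\alpha\in S$ with $\Q[\alpha]\cong E$ such that, for each
$j=1,2,3$:
\begin{itemize}
\item[(i)] the map $\sigma\mapsto[\sigma,\alpha]$ has rank $9$ both on
$S$ and on $\TT_j$;
\item[(ii)] some $N_j\in\TT_j$ commutes with $\alpha$ and reduces to
$T_j$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{exist} for $q=13$]
Take this $\alpha$ and put $\ZZ=\YY\cap\h_\alpha$. Let $\ZZ_0$ be an
irreducible component of $\ZZ$ containing $\Delta$. After multiplying
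$N_j$ by an odd integer, we may assume that
$N_j\in\Lambda_j\otimes\Lambda_j$. Let $\gamma_j\in\Sp(H)$ be the
translation by $N_j$. It preserves $\h_\alpha$, and it preserves $\YY$
because it reduces to $s_j$. By Lemma \ref{crit}, it is enough to show
that $\dim\ZZ_0=2$ and $\gamma_j\ZZ_0=\ZZ_0$ for each $j$. Fix $j$ and
use the corresponding coordinates.

{\sl Step 1. Ten equations for $\YY$.} Let $1\le i$ and $i+2\le k\le6$.
In row $j$ of the second table, choose one point from each of the three
pairs whose numbers are not $i,i+1,k,k+1$. On a genus $6$ hyperelliptic
curve labelled by $\RR$, let $\kappa$ be the sum of these three
Weierstrass points and the hyperelliptic class. It is a theta
characteristic with $h^0(\kappa)=2$. Adding to it the $2$-torsion class
of a pair of row $j$ leaves $h^0$ equal to $2$ if the pair contains a
chosen point, and makes it $1$ otherwise. So the quadratic form
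$\eta\mapsto h^0(\kappa+\eta)+h^0(\kappa)$ on $H/2H$, which depends only
on the three labels, restricts on $\Lambda_j/2\Lambda_j$ to
$\xi_i+\xi_k$.

By the standard dictionary between theta characteristics and theta
functions \cite[Ch. IIIa]{Mumford}, the corresponding even theta
constant vanishes on $\YY$ and has the form
$$\Theta_{ik}(\tau)=\sum_{n\in\xi_i+\xi_k+2\Lambda_j^*}
c(n)\exp\bigl(\pi\sqrt{-1}\,\tau(n,n)/4\bigr),\qquad c(-n)=c(n)=\pm1.$$

Put $\tau=\tau_j+u\cdot1+\sigma$ and $\sigma_{ik}=\sigma(\xi_i,\xi_k)$.
Since $\xi_i$ and $\xi_k$ lie in different blocks, we have
$\tau(\xi_i,\xi_k)=\sigma_{ik}$, and the shortest $n$ in the sum are
exactly $\pm\xi_i\pm\xi_k$. Divide $\Theta_{ik}(\tau)$ by
$\exp\bigl(\pi\sqrt{-1}(\tau(\xi_i,\xi_i)+\tau(\xi_k,\xi_k))/4\bigr)$
and let $\mathrm{Im}(u)\to\infty$. The quotient converges, locally
uniformly in $\sigma\in S\otimes\C$, to
$$2c(\xi_i+\xi_k)e^{\pi\sqrt{-1}\sigma_{ik}/2}+
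2c(\xi_i-\xi_k)e^{-\pi\sqrt{-1}\sigma_{ik}/2}.$$
The limit vanishes at $\sigma=0$, because $\Delta\subset\YY$. So it is a
nonzero multiple of $\sin(\pi\sigma_{ik}/2)$.

{\sl Step 2. The set $\ZZ$ near the cusp.} By Proposition
\ref{alpha}(i), the commutant of $\alpha$ in $S\otimes\C$ has dimension
$12$ and meets $\TT_j\otimes\C$ in a plane $\Pi$. Write this commutant as
$\Pi\oplus\Pi'$. Then $S\otimes\C=(\TT_j\otimes\C)\oplus\Pi'$, and the
ten $\sigma_{ik}$ are coordinates on $\Pi'$. Let $D\subset\Pi'$ be the
polydisc $|\sigma_{ik}|<1/2$. Let $\Omega$ be a bounded convex open
neighbourhood of the segment $[0,N_j]$ in $\TT_j\otimes\C$.

Fix $u$ with $\mathrm{Im}(u)$ large, and let
$\tau_0=\tau_j+u\cdot1\in\Delta$. By Step 1 and Rouch\'e's theorem, the
ten functions $\Theta_{ik}(\tau_0+\sigma)$ have exactly one common zero
in $D$ over each point of $\Omega$, and it is simple. So their zero set
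in $\Omega\times D$ is the graph of a holomorphic map $\Omega\to D$.
This graph is a connected manifold of dimension $11$. It contains
$(\YY-\tau_0)\cap(\Omega\times D)$, which is a nonempty closed analytic
set of pure dimension $11$. Hence the two coincide.

It follows that $(\ZZ-\tau_0)\cap(\Omega\times D)$ is the part of the
graph lying over the convex set $\Omega\cap\Pi$. This is a connected
smooth surface. It contains $0$, and it contains $N_j$ because
$\gamma_j$ preserves $\ZZ$. Thus $\tau_0$ and $\gamma_j\tau_0$ are smooth
points of $\ZZ$ on the same two-dimensional component. That component is
$\ZZ_0$, since $\tau_0\in\Delta$. The component $\gamma_j\ZZ_0$ also
passes through the smooth point $\gamma_j\tau_0$. So
$\gamma_j\ZZ_0=\ZZ_0$.
\end{proof}

\section{Proof of Proposition \ref{alpha}}\label{lift}

Let $\alpha_0\in S$ act as $\theta$ on the $E$-line through $(1,1,1)$,
and as $\bar\theta$ on its orthogonal complement. Its reduction is
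$$\omega(u)=w^2u+(u_1+u_2+u_3)(1,1,1),\qquad \omega^2+\omega+1=0.$$
We shall obtain $\alpha$ by conjugating $\alpha_0$ by reflections.

{\sl Step 1. Reduction modulo $2$.} The $\F_2$-valued quadratic forms $h$
on $\bar U$ are the linear functionals on $\bar S$, via
$h(v\otimes v)=h(v)$. For $N\in\bar S$ we have
$$[N,\omega]=N+\omega N\omega+\omega^2N\omega^2 .$$
So $N\mapsto[N,\omega]$ is the averaging projector onto the space $I$ of
$\omega$-invariant tensors. The dual of $I$ is the space of
$\omega$-invariant quadratic forms, and these satisfy
$h([N,\omega])=h(N)$. They are the Hermitian forms on a $3$-dimensional
space over $\F_2[\omega]$. Thus $\dim I=9$.

Let us find the invariant forms that vanish on $\bar\TT_j$. Such a form
vanishes on each block, so
$$h(u)=\Tr\sum_{i\in\Z/3\Z}
(a_iu_{i+1}u_{i+2}+c_iu_{i+1}\bar u_{i+2}),\qquad a_i,c_i\in\F_4 .$$
It also vanishes on $\omega(t,0,0)=t(w,1,1)$ and on
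$\omega^2(t,0,0)=t(w^2,1,1)$, for all $t\in\F_4$. For $\lambda=w,w^2$
this gives
$$a_1+\lambda(a_2+a_3)=0,\qquad\Tr(c_1+\bar\lambda c_2+\lambda c_3)=0,$$
together with the cyclic shifts of these equations. The first set forces
all $a_i$ to vanish. The second gives
$c_1+\bar\lambda c_2+\lambda c_3=0$ for both $\lambda$, so the $c_i$ are
equal. Thus
\begin{equation}\label{hc}
h(u)=\Tr\bigl(c(u_1\bar u_2+u_2\bar u_3+u_3\bar u_1)\bigr).
\end{equation}

Conversely, these forms are invariant. Indeed, put $s=u_1+u_2+u_3$ and
$t=ws$. Then $\omega(u)=w^2(u+(t,t,t))$ and
$s\bar t+t\bar s+t\bar t=0$. Finally,
$h(v_3)=h(v_5)=\Tr(cx\bar y)$. So exactly one nonzero invariant form
$h_j$ vanishes on $\bar\TT_j$. It is \eqref{hc} with $c=y/x$, that is,
with $c=w^2,w,w^2$ for $j=1,2,3$. By duality,
\begin{equation}\label{hyperplane}
[\bar\TT_j,\omega]=I\cap\ker h_j .
\end{equation}

Multiplication by $w$ lies in $\bar\TT_j$ and commutes with $\omega$. So
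does $T_j$. To see this, write the matrices of $\omega,T_1,T_2,T_3$ in
the basis $\varepsilon_i$:
$$\left(\begin{smallmatrix}
1&1&1&0&1&0\\1&0&0&1&0&1\\1&0&1&1&1&0\\
0&1&1&0&0&1\\1&0&1&0&1&1\\0&1&0&1&1&0\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
0&1&1&0&0&0\\1&0&1&0&0&0\\1&1&0&1&1&0\\
0&0&1&1&1&0\\0&0&1&1&0&1\\0&0&0&0&1&0\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
0&1&0&0&0&0\\1&0&1&0&0&0\\0&1&1&0&0&0\\
0&0&0&1&1&0\\0&0&0&1&0&1\\0&0&0&0&1&0\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
0&1&0&0&0&0\\1&0&1&1&0&0\\0&1&1&1&0&0\\
0&1&1&0&1&1\\0&0&0&1&0&1\\0&0&0&1&1&0\end{smallmatrix}\right).$$
The three products $T_j\omega$ are symmetric matrices.

{\sl Step 2. The obstruction modulo $4$.} Let $\alpha\in S$ reduce to
$\omega$ and have the same minimal polynomial as $\theta$. Over $\R$ it
has two eigenspaces of dimension $3$, so $I_\alpha=[S,\alpha]$ has rank
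$9$. Its image in $\End(\bar U)$ is $I$, which has dimension $9$. Hence
$I_\alpha$ is a direct summand of $\End(U)$, and $I_\alpha/2I_\alpha=I$.

Let $N\in\bar\TT_j$ commute with $\omega$, and let $\tilde N\in\TT_j$
lift it. Then $\frac12[\tilde N,\alpha]\in I_\alpha$, and we put
$$o_j(\alpha,N)=h_j\bigl(\tfrac12[\tilde N,\alpha]\bmod2\bigr)\in\F_2 .$$
By \eqref{hyperplane}, this does not depend on the lift. We claim that
$\alpha$ has the required properties if
\begin{equation}\label{goal}
o_j(\alpha,w)=1,\qquad o_j(\alpha,T_j)=0\qquad(j=1,2,3).
\end{equation}

Multiplication by $\theta$ is a lift of $w$ to $\TT_j$. Take eight
elements of $[\TT_j,\alpha]$ lifting a basis of \eqref{hyperplane}. By
the first condition, they form a basis of $I_\alpha$ together with
$\frac12[\theta,\alpha]$. So $[\TT_j,\alpha]$ is the whole kernel of
$h_j:I_\alpha\to\F_2$, which gives (i). Let $\tilde T_j\in\TT_j$ lift
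$T_j$. By the second condition,
$\frac12[\tilde T_j,\alpha]=[N',\alpha]$ for some $N'\in\TT_j$. Then
$N_j=\tilde T_j-2N'$ satisfies (ii).

{\sl Step 3. Reflections.} Let $v\in\bar U$ satisfy $b(v,v)=1$. The
reflection $r$ in a lift of $v$ preserves $U$, and
$r\equiv1+2\,v\otimes v\bmod4$. So $r\alpha r$ is again as in Step 2, and
$r\alpha r\equiv\alpha+2[v\otimes v,\omega]\bmod4$. Let $B_j$ be the
polar form of $h_j$. Since $N$ commutes with $\omega$,
$$o_j(r\alpha r,N)-o_j(\alpha,N)=h_j\bigl([[N,v\otimes v],\omega]\bigr)
=h_j(Nv\otimes v+v\otimes Nv)=B_j(Nv,v).$$
This increment does not depend on $\alpha$. For $N=w$ it equals $h_j(v)$,
because $h_j$ is invariant under $\F_4^*$.

The operator $\alpha_0$ commutes with $\theta$, so $o_j(\alpha_0,w)=0$
for all $j$. As $h_3=h_1$, the equality $o_3(\alpha,w)=o_1(\alpha,w)$
persists under reflections. This leaves five conditions in \eqref{goal}.
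Here are the increments for five vectors with $b(v,v)=1$.
$$\begin{array}{c|ccccc}
v&B_1(T_1v,v)&B_2(T_2v,v)&B_3(T_3v,v)&h_1(v)&h_2(v)\\ \hline
(w^2,0,0)&1&0&0&0&0\\
(0,0,w^2)&0&0&1&0&0\\
(w,1,0)&0&0&0&0&1\\
(1,w^2,0)&1&1&1&0&1\\
(w^2,w^2,w^2)&1&0&1&1&1
\end{array}$$
The rows form a basis of $\F_2^5$. So conjugating $\alpha_0$ by a
suitable product of these reflections achieves \eqref{goal}. \qed

\section{Curves with transcendental moduli}\label{trans}

Let $\AA_g$ be the moduli space of principally polarized complex abelian
varieties. Recall that a weakly special subvariety of $\AA_g$ is a
{\sl fibre} of a special subvariety, that is, the image of
$D_1\times\{\mathrm{point}\}$ for a splitting $D_1\times D_2$ of its
symmetric domain that comes from a splitting over $\Q$ of its adjoint
group. Trivial splittings are allowed. For an irreducible closed
$Z\subset\AA_g$, let $\langle Z\rangle$ be the smallest weakly special
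subvariety containing $Z$, and put
$\delta(Z)=\dim\langle Z\rangle-\dim Z$.

We use the following theorem of Daw and Ren \cite[Prop. 6.3]{DR}, which
is unconditional by \cite{MPT}. {\sl Given an irreducible closed
$Y\subset\AA_g$, there is a finite set $\Sigma$ of special subvarieties
with the following property. If $Z\subset Y$ is irreducible and closed,
and $\delta(Z')>\delta(Z)$ for every irreducible closed $Z'$ with
$Z\subsetneq Z'\subset Y$, then $\langle Z\rangle$ is a fibre of a member
of $\Sigma$.}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $Y$ be the closure of the hyperelliptic locus, which has dimension
$2g-1$. Let $f$ be as in the theorem, with $E=\End^0(J(C_f))$ a
quadratic field. We may assume that $K\subset\C$. By Torelli's theorem,
the point $a\in Y$ given by $J(C_f)$ is not algebraic. Let $A$ be the
smallest special subvariety containing $a$. By Theorem \ref{main}, its
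generic Mumford--Tate group is the centralizer $\mathbf L$ of $E$ in
$\GSp_{2g}$.

If $E$ is real then $\dim A=g(g+2)/4$, so $A$ has codimension $g^2/4$;
here $g\ge8$. If $E$ is imaginary then $\dim A=rs\le(g^2-1)/4$, so $A$
has codimension at least $(g+1)^2/4$; here $g\ge5$. In both cases
\begin{equation}\label{codim}
\dim\AA_g-\dim A>2g-2 .
\end{equation}

Let $W^\pm$ be the eigenspaces of $E$ in the first homology with
coefficients in $\bar\Q$. Over $\bar\Q$, the quotient of the Lie algebra
of $\GSp_{2g}$ by that of $\mathbf L$ is, as a module over the derived
group of $\mathbf L$, $W^+\otimes W^-$ for real $E$ and
$\mathrm{Sym}^2W^+\oplus\mathrm{Sym}^2W^-$ for imaginary $E$. In the
second case the summands are non-isomorphic and Galois conjugate. So the
quotient is irreducible over $\Q$, and $A$ and $\AA_g$ are the only
special subvarieties through $a$. Both have $\Q$-simple adjoint groups,
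so neither has a proper fibre of positive dimension. Hence they are also
the only weakly special subvarieties of positive dimension through $a$.

Both $A$ and $Y$ are defined over $\bar\Q$. So $a$ lies on an irreducible
component $Z$ of $A\cap Y$ of positive dimension, and
$\langle Z\rangle=A$. If $Z\subsetneq Z'\subset Y$ with $Z'$ irreducible
and closed, then $Z'\not\subset A$ and $\langle Z'\rangle=\AA_g$. By
\eqref{codim},
$$\delta(Z')\ge\dim\AA_g-(2g-1)>\dim A-1\ge\delta(Z).$$
Thus $A$ is a fibre of a member of $\Sigma$, which can only be $A$
itself. The field $E$ is the generic endomorphism algebra along $A$, so
there are finitely many possibilities for it.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Polynomials $f_{11,s}\in\Q[x]$ of type $11$ are listed in
\cite[Example 6.1]{EZ}, where their jacobians are shown to be absolutely
simple. By Corollary \ref{overQ} and Theorem \ref{main}, these jacobians
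have endomorphism ring $\Z$, and their Galois images are open in
$\GSp_{10}(\Q_\ell)$ for all $\ell$. All powers of these jacobians, and
of the $6$-dimensional ones in \cite[Example 6.2]{EZ}, satisfy the Hodge
and Tate conjectures.
\end{ex}

\begin{ex}
Let $p\ge11$ be a prime with $p\equiv3\bmod8$. Since $2$ is not a square
modulo $p$, there is a Galois extension of $\Q$ with group
$\PSL_2(\F_p)$ \cite{Shih}. Let $f$ be the minimal polynomial of any
primitive element of the subfield fixed by a Borel subgroup. Then
$\End(J(C_f))=\Z$, and the Mumford--Tate group of $J(C_f)$ is
$\GSp_{p-1}$.
\end{ex}

\end{document}
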